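\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Bqla}{\mathcal{B}_{q,\lambda}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Cmat}{C_{WV}\!\left(\left.\begin{matrix}\la&w_j&\mu\\ v_{i'}&&v_i\\ \mu'&w_{j'}&\nu\end{matrix}\,\right|z\right)}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\title{Dynamical $R$ Matrices as $q$-KZ Connection Matrices:\\ a Short Proof of Konno's Theorem}
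\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konno proved that, for every affine Lie algebra $\g$, the finite dimensional images of the universal dynamical $R$ matrix of $\Bqla(\g)$ are the connection matrices of the $q$-KZ equation of $U_q(\g)$. We deduce this theorem from one commutation relation, which shows that the inverse of the face type twistor produces singular vectors. No Casimir element is used. The existence of the vertex operators, the $q$-KZ equation and the connection formula, which are inputs of the original proof, are obtained as consequences.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 17B37; 81R50; 82B23

\section{Introduction}

A quantum affine algebra $U_q(\g)$ gives rise to solutions of the face type Yang--Baxter equation in two ways.
\begin{itemize}\itemsep=0pt
\item[1)] One exchanges two vertex operators. Frenkel and Reshetikhin \cite{FR} showed that the resulting coefficients are connection matrices of the $q$-KZ equation, and that they are expressed by theta functions. See also \cite{DJO}.
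\item[2)] One twists the universal $R$ matrix. Following Felder \cite{Felder} and Fr\o nsdal \cite{Fronsdal}, Jimbo, Konno, Odake and Shiraishi \cite{JKOS} defined the elliptic quantum group $\Bqla(\g)$ and its dynamical $R$ matrix $\cR(\la)$ by a twistor $F(\la)$, which is an infinite product of $R$ matrices.
\end{itemize}
The main theorem of Konno's paper \cite[Theorem 4.1]{Konno} states that 1) and 2) agree for all affine $\g$ and all finite dimensional representations. For related results in the untwisted case, see \cite{Moura,EM}.

The substance of the theorem is that $F(-\la)^{-1}$ is the two-point function, or fusion matrix, of the vertex operators. Konno, following Etingof and Varchenko \cite{EV}, takes the vertex operators from \cite{FR,DJO} and inserts Drinfeld's Casimir element between two of them. A computation with the antipode and the coproduct of the universal $R$ matrix yields a difference equation. This is then compared with the equation for the twistor, an affine form of the equation of Arnaudon, Buffenoir, Ragoucy and Roche (ABRR) \cite{ABRR}. The proofs of the ABRR equation for fusion matrices in \cite[Appendix B]{ES} and \cite{Sun} also go through the Casimir element, and \cite{DRS} gives a derivation by graphical calculus.

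The work closest to ours is that of Mudrov \cite{Mudrov}. For finite dimensional $\g$ he uses only the intertwining property of the $R$ matrix. He writes singular vectors as sums over routes in a Hasse diagram, proves that they are singular by grouping the routes into cancelling chains, and then observes that they solve the ABRR equation.

Our aim is to prove Konno's theorem without either computation. Let $K$ be the $R$ matrix with its Cartan factor replaced as in \eqref{ABRR} below. By the definition of the twistor, $F(-\la)^{-1}$ produces eigenvectors of $K$. We show the following.
\begin{itemize}\itemsep=0pt
\item[i)] On vectors of weight $\la$, the operator $K$ commutes with the raising operators.
\item[ii)] Since $K$ is triangular, these eigenvectors are therefore singular. Thus $F(-\la)^{-1}$ \emph{constructs} the vertex operators, and their two-point function can be read off.
\end{itemize}
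The starting identity of i) is the one used by Mudrov, and also by Lusztig \cite[Section 6.1]{Lusztig} in his treatment of the Casimir operator. The device in ii), which combines commuting operators with a triangular recursion, was used for the cocycle identity in \cite{ESS}. Our contribution is the relation i) and its use in ii). We quote only the standard properties of the universal $R$ matrix and the irreducibility of generic Verma modules. Konno's paper also contains an explicit computation in the vector representations, identifying them with the face weights of \cite{JMO}. That application is not reconsidered here.

Section 2 fixes the notation, which follows \cite{Konno}. Section 3 proves i) and ii), and Section 4 deduces the theorem. The appendix proves the known convergence statement which gives a meaning to both sides of the theorem.

\section{The algebra $U_q(\g)$ and the face type twistor}

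\subsection{The quantum affine algebra}

Let $\g$ be an affine Lie algebra, twisted or not, with simple roots $\al_0,\dots,\al_n$ numbered so that $\al_0$ has coefficient $1$ in the null root $\delta$. Put $Q_+=\sum_i\Z_{\ge0}\al_i$. We identify $\h^*$ with $\h$ by the invariant form for which $\delta$ is the canonical central element. Choose $d,\rho\in\h$ with $(d|\al_i)=\delta_{i0}$ and $(\rho|\al_i)=\frac12(\al_i|\al_i)$. Then $(\rho|\delta)=h^\vee$, and the level of $\la\in\h^*$ is $(\la|\delta)$.

Let $q$ be a generic complex number with $0<|q|<1$, and fix $\log q$. The algebra $U_q=U_q(\g)$ has the usual generators $e_i,f_i,q^h$, and $U_q'$ is the subalgebra obtained by omitting $q^d$. With $t_i=q^{\al_i}$, the coproduct is
\[
\Delta(q^h)=q^h\otimes q^h,\qquad \Delta(e_i)=e_i\otimes1+t_i\otimes e_i,\qquad \Delta(f_i)=f_i\otimes t_i^{-1}+1\otimes f_i .
\]
Let $U^+$ be the subalgebra generated by the $e_i$, and $N$ the one generated by the elements $y_i=t_if_i$. Note that
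\begin{equation}\label{Dy}
\Delta(y_i)=y_i\otimes1+t_i\otimes y_i .
\end{equation}

Let $\{h_l\}$ and $\{h^l\}$ be dual bases of $\h$, and put $T=\sum_l h_l\otimes h^l$. The universal $R$ matrix \cite{Drinfeld,Tanisaki} satisfies $\cR\Delta(x)=\Delta^{op}(x)\cR$ for $x\in U_q$, and it can be written as
\[
\cR=q^{-T}\cR_0,\qquad \cR_0=\sum_{\beta\in Q_+}\cR_{0,\beta},\qquad \cR_{0,0}=1,\qquad \cR_{0,\beta}\in q^{-\beta}U^+_\beta\otimes N_{-\beta},
\]
where the subscripts of $U^+$ and $N$ denote weights. Conjugation by $q^T$ sends $e_i\otimes t_i$ to $e_i\otimes t_i^2$, and $1\otimes e_i$ to $t_i\otimes e_i$. So the intertwining property for $x=e_i$ reads
\begin{equation}\label{Re}
\cR_0\,\Delta(e_i)=(e_i\otimes t_i^2+t_i\otimes e_i)\,\cR_0 .
\end{equation}

Throughout, $V$ and $W$ are finite dimensional weight modules over $U_q'$, not necessarily irreducible. Their weights are regarded as elements of $\h^*$ orthogonal to $\delta$ and $d$. In the evaluation module $W_z=W[z,z^{-1}]$, the actions of $e_0$ and $f_0$ are multiplied by $z$ and $z^{-1}$, and $\wt(wz^m)=\wt(w)+m\delta$. On $W_{z_1}\otimes V_{z_2}$ the element $\cR$ acts by a power series $R_{WV}(z)$ in $z=z_1/z_2$. If $P$ denotes the flip, then $PR_{WV}(z)$ intertwines the actions of $U_q'$ on $W_{z_1}\otimes V_{z_2}$ and $V_{z_2}\otimes W_{z_1}$.

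We write $M_\mu$ for the Verma module with highest weight vector $u_\mu$. The functional $u_\mu^*$ takes the value $1$ on $u_\mu$ and vanishes on the other weight spaces.

\subsection{The twistor and the dynamical $R$ matrix}

\begin{dfn}[\cite{JKOS}]
Let $\varphi_\la=\Ad\big(q^{\sum_l h_lh^l+2\la-2\rho}\big)$. The face type twistor and the universal dynamical $R$ matrix of $\Bqla(\g)$ are
\[
F(\la)=\cdots(\varphi_\la^2\otimes\id)(\cR_0^{-1})\;(\varphi_\la\otimes\id)(\cR_0^{-1}),\qquad
\cR(\la)=F^{(21)}(\la)\,\cR\,F(\la)^{-1}.
\]
The product is a formal power series in the variables $q^{2(\la|\al_i)}$.
\end{dfn}

Fix $\la$ of level $k$. We shall work at the point $-\la$, where the elliptic nome is
\[
p=q^{2r},\qquad r=-(k+h^\vee).
\]
We have $\varphi_{-\la}=\Ad(B)$, where $B$ acts on vectors of weight $\xi$ by the scalar
\[
b(\xi)=q^{(\xi|\xi)-2(\la+\rho|\xi)}.
\]
Put $J=F(-\la)^{-1}$. Splitting off the first factor of the product gives $J=(\varphi_{-\la}\otimes\id)(\cR_0J)$. This is the ABRR equation, which we write as
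\begin{equation}\label{ABRR}
KJ=J\,(B\otimes1),\qquad K=(B\otimes1)\,\cR_0 .
\end{equation}

Let us recall how $J$ is evaluated at a given $\la$. Write $J=\sum_{\gamma\in Q_+}J_\gamma$, where $J_\gamma$ raises the weight of the first factor by $\gamma$, and $J_0=1$. Let $w\in W_z$ have weight $\omega$, and let $u$ be a vector in any weight module. Then \eqref{ABRR} says that
\begin{equation}\label{rec}
\Big(\frac{b(\omega)}{b(\omega+\gamma)}-1\Big)J_\gamma(w\otimes u)=\sum_{\beta\ne0}\cR_{0,\beta}\,J_{\gamma-\beta}(w\otimes u).
\end{equation}
By induction, each $J_\gamma(w\otimes u)$ is the expansion of a rational function of the $q^{-2(\la|\al_i)}$, and we take the value of this function. The recursion also shows that
\begin{equation}\label{leg}
J(w\otimes u)=\sum_a w_a\otimes n_au,\qquad w_a\in W_z,\quad n_a\in N,
\end{equation}
with finitely many terms for each $\gamma$, where $w_a$ and $n_a$ depend neither on $u$ nor on the module containing it.

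From now on $\la$ is \emph{generic} in the following sense. We assume that $|p|\neq1$. For every $\mu$ which differs from $\la$ by an integral combination of roots and weights of $V$ and $W$, we assume that $M_\mu$ is irreducible and that
\begin{equation}\label{gen}
\frac{b(\la-\mu+\gamma)}{b(\la-\mu)}=q^{(\gamma|\gamma)-2(\mu+\rho|\gamma)}\ne1\qquad(0\ne\gamma\in Q_+).
\end{equation}
The conditions on $\mu$ exclude countably many hyperplanes, and \eqref{gen} says that the denominators coming from \eqref{rec} do not vanish.

On $W_{z_1}\otimes V_{z_2}$ the term $J_\gamma$ carries the factor $z^{(\gamma|d)}$, and only finitely many $\gamma$ contribute to each power of $z$. Hence $J$ acts by a power series $J_{WV}(z)=F_{WV}(z,-\la)^{-1}$, and $J_{WV}(0)$ is unipotent. Let $D$ act on $W\otimes V$ by $D(w\otimes v)=b(\wt(w))\,w\otimes v$. Since $b(\wt(w)+m\delta)=p^mb(\wt(w))$, equation \eqref{ABRR} becomes
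\begin{equation}\label{diff}
J_{WV}(z)\,D=D\,q^{T}R_{WV}(pz)\,J_{WV}(pz).
\end{equation}

\begin{prop}[cf.\ \cite{FR,KS,EM}]\label{mero}
The series $R_{WV}(z)$ and $J_{WV}(z)$ converge near $z=0$ and extend meromorphically to $\C$.
\end{prop}

A proof valid for all affine types is given in the appendix. The image of $\cR(-\la)$ is thus the meromorphic function on $\C^\times$ given by
\begin{equation}\label{dynR}
R_{WV}(z,-\la)=P\,J_{VW}(z^{-1})^{-1}\,P\,R_{WV}(z)\,J_{WV}(z).
\end{equation}

\section{Vertex operators from the twistor}

\subsection{Construction of the vertex operators}

Let $W_z\hot M_\mu$ be the $U_q$-module spanned by the possibly infinite sums of homogeneous tensors of a fixed total weight. The operators $K$ and $J$ act on it and preserve the total weight.

\begin{lem}\label{key}
On the vectors of weight $\la$ in $W_z\hot M_\mu$ we have $\Delta(e_i)K=K\Delta(e_i)$ for all $i$.
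\end{lem}

\begin{proof}
Consider a tensor whose factors have weights $\xi$ and $\la-\xi$. Since $2(\rho|\al_i)=(\al_i|\al_i)$,
\[
b(\xi)=b(\xi+\al_i)\,q^{2(\la-\xi|\al_i)},
\]
and the last factor is the eigenvalue of $1\otimes t_i^2$. Hence in total weight $\la$ we have
\[
\Delta(e_i)(B\otimes1)=(B\otimes1)(e_i\otimes t_i^2+t_i\otimes e_i).
\]
Multiply on the right by $\cR_0$, which preserves the total weight, and use \eqref{Re}.
\end{proof}

A vertex operator is a $U_q$-linear map $\tPsi:M_\la\to W_z\hot M_\mu$. Its leading term is the vector $(\id\otimes u_\mu^*)\tPsi u_\la$.

\begin{thm}\label{VO}
Let $w\in W$ have weight $\omega$, and put $\mu=\la-\omega$. There is exactly one vertex operator $\tPsi^{\mu,w}_\la(z)$ with leading term $w$, and it is given by
\[
\tPsi^{\mu,w}_\la(z)\,u_\la=J(w\otimes u_\mu).
\]
\end{thm}

\begin{proof}
The vector $s=J(w\otimes u_\mu)$ has weight $\la$, and $Ks=b(\omega)s$ by \eqref{ABRR}. By Lemma \ref{key}, the vector $s'=\Delta(e_i)s$ also satisfies $Ks'=b(\omega)s'$.

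The first tensor factor of $s'$ has weights $\omega+\gamma$ with $\gamma\in Q_+$. Here $\gamma\ne0$, because $\mu+\al_i$ is not a weight of $M_\mu$. Suppose that $s'\neq0$, and take a nonzero component with $\gamma$ of least height. The operator $K$ is $B\otimes1$ plus terms which raise the first weight. So this component of $Ks'=b(\omega)s'$ gives $b(\omega+\gamma)=b(\omega)$, contrary to \eqref{gen}. Thus $s$ is singular, and $u_\la\mapsto s$ defines a vertex operator with leading term $w$.

For uniqueness, take a nonzero singular vector of weight $\la$. Its nonzero components with $\gamma$ of least height are killed by every $1\otimes e_i$. As $M_\mu$ is irreducible, this forces $\gamma=0$. So a vertex operator with leading term $0$ vanishes.
\end{proof}

\subsection{Fusion matrices and the $q$-KZ equation}

Let $w\in W$ and $v\in V$ be weight vectors, and put $\mu=\la-\wt(w)$, $\nu=\mu-\wt(v)$. Theorem \ref{VO} applies to $\mu$ in place of $\la$ as well, so we can form
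\[
\Phi^{w,v}(z_1,z_2)=\big(\id\otimes\tPsi^{\nu,v}_\mu(z_2)\big)\,\tPsi^{\mu,w}_\la(z_1).
\]
For $u\in M_\la$ and $u^*$ in the graded dual $M_\nu^*$, we write $\langle u^*|\Phi|u\rangle=(\id\otimes\id\otimes u^*)\Phi u$. This is a formal series in $z_1,z_2$ with coefficients in $W\otimes V$.

\begin{thm}\label{fusion}
We have $\langle u_\nu^*|\Phi^{w,v}(z_1,z_2)|u_\la\rangle=J_{WV}(z_1/z_2)(w\otimes v)$.
\end{thm}

\begin{proof}
The functional $u_\nu^*$ vanishes on $y_iM_\nu$. By \eqref{Dy}, the map $(\id\otimes u_\nu^*)\tPsi^{\nu,v}_\mu(z_2):M_\mu\to V_{z_2}$ is therefore $N$-linear, and it sends $u_\mu$ to $v$. By Theorem \ref{VO} and \eqref{leg}, applying it to the second factor of $\tPsi^{\mu,w}_\la(z_1)u_\la=\sum_aw_a\otimes n_au_\mu$ gives $\sum_aw_a\otimes n_av=J(w\otimes v)$.
\end{proof}

\noindent{\bf Remark.} The $q$-KZ equation follows at once. Put $\triangle_\la=(\la|\la+2\rho)/2(k+h^\vee)$, and let $G(z_1,z_2)$ be the function of Theorem \ref{fusion} multiplied by $z_1^{\triangle_\mu-\triangle_\la}z_2^{\triangle_\nu-\triangle_\mu}$. We have $b(\wt(w))=p^{\triangle_\la-\triangle_\mu}$, and $Dq^T=q^{-\la-\nu-2\rho}\otimes1$ on $(W\otimes V)_{\la-\nu}$. Hence \eqref{diff} reads
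\[
G(p^{-1}z_1,z_2)=(q^{-\la-\nu-2\rho}\otimes1)\,R_{WV}(z_1/z_2)\,G(z_1,z_2).
\]
Since $J_{WV}$ is invertible, the two-point functions form a fundamental system of solutions.

\medskip

The next lemma is standard. A reader who takes the existence of connection matrices from \cite{FR}, as is done in \cite{Konno}, may skip it.

\begin{lem}\label{all}
For $u\in M_\la$ and $u^*\in M_\nu^*$ there is an element $a\in U_q'$ such that
\[
\langle u^*|\Phi|u\rangle=\Delta(a)\,\langle u_\nu^*|\Phi|u_\la\rangle
\]
for every composition $\Phi$ of two vertex operators leading from $M_\la$ to $M_\nu$.
\end{lem}

\begin{proof}
The intertwining property of $\Phi$ gives
\begin{gather*}
\langle u^*|\Phi|y_iu\rangle=\Delta(y_i)\langle u^*|\Phi|u\rangle+\Delta(t_i)\langle u^*y_i|\Phi|u\rangle,\\
\langle u^*e_i|\Phi|u_\la\rangle=-\Delta(t_i^{-1}e_i)\langle u^*|\Phi|u_\la\rangle .
\end{gather*}
Since $M_\la=Nu_\la$, the first formula reduces the claim to the case $u=u_\la$. Since $M_\nu$ is irreducible, $M_\nu^*=u_\nu^*U^+$, and the second formula reduces it to $u^*=u_\nu^*$.
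\end{proof}

By Theorem \ref{fusion} and Proposition \ref{mero}, all matrix elements of $\Phi^{w,v}(z_1,z_2)$ therefore converge for small $|z_1/z_2|$ and extend meromorphically to $(\C^\times)^2$.

\section{Identification of the dynamical $R$ matrices with the connection matrices}

Let $\{v_i\}$ and $\{w_j\}$ be weight bases of $V$ and $W$, and put $z=z_1/z_2$. The connection matrix \cite{FR,DJO} is defined by the relation
\begin{equation}\label{conn}
\big(PR_{WV}(z)\otimes\id\big)\,\Phi^{w_j,v_i}(z_1,z_2)=\sum_{i',j'}\Phi^{v_{i'},w_{j'}}(z_2,z_1)\;\Cmat ,
\end{equation}
understood as an equality of meromorphically continued matrix elements. Here $\mu=\la-\wt(w_j)$, $\nu=\mu-\wt(v_i)$ and $\mu'=\la-\wt(v_{i'})$. The sum runs over the pairs with $\wt(v_{i'})+\wt(w_{j'})=\la-\nu$.

\begin{thm}[Konno \cite{Konno}]\label{main}
Let $\g$ be any affine Lie algebra, let $V$ and $W$ be finite dimensional $U_q'(\g)$-modules, and let $\la$ be generic of level $k$, so that $r=-(k+h^\vee)$. Then \eqref{conn} holds for exactly one family of coefficients $C_{WV}$, and
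\begin{equation}\label{RC}
R_{WV}(z,-\la)(w_j\otimes v_i)=\sum_{i',j'}\Cmat\,w_{j'}\otimes v_{i'} .
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{all}, and because $PR_{WV}(z)$ intertwines the actions of $U_q'$, relation \eqref{conn} is equivalent to its matrix element between $u_\nu^*$ and $u_\la$. By Theorem \ref{fusion}, this matrix element is
\[
PR_{WV}(z)\,J_{WV}(z)(w_j\otimes v_i)=J_{VW}(z^{-1})\sum_{i',j'}\Cmat\,v_{i'}\otimes w_{j'} .
\]
Apply the invertible operator $PJ_{VW}(z^{-1})^{-1}$. By \eqref{dynR} the result is \eqref{RC}. Finally, $R_{WV}(z,-\la)$ preserves the total weight, so \eqref{RC} holds for exactly one family of coefficients.
\end{proof}

\noindent{\bf Remark.} As in the proof of \cite[Theorem 4.1]{Konno}, we have used vertex operators without fractional powers of $z$. If $\tPsi^{\mu,w}_\la(z)$ is replaced by $z^{\triangle_\mu-\triangle_\la}\tPsi^{\mu,w}_\la(z)$, each coefficient in \eqref{conn} is multiplied by $z^{\triangle_\mu+\triangle_{\mu'}-\triangle_\la-\triangle_\nu}$.

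\appendix
\section{Proof of Proposition \ref{mero}}

We follow the method of Etingof and Moura \cite[Appendix A]{EM}, which applies to twisted algebras as well. It rests on a classical lemma going back to Poincar\'e.

\begin{lem}\label{poincare}
Let $|a|>1$, and let $f\in\C^m[[z]]$ satisfy $f(az)=G(z,f(z))$. Assume that the components of $G(z,X)$ are quotients of polynomials in $X$ with coefficients entire in $z$, and that their denominators do not vanish at $(0,f(0))$. Then $f$ converges near $0$ and extends meromorphically to $\C$.
\end{lem}

\begin{proof}
We may assume that $f(0)=0$. Write $f=\sum_lf_lz^l$ and $G=LX+H(z,X)$ with $L=\partial_XG(0,0)$. Then $(a^l-L)f_l$ is the coefficient of $z^l$ in $H(z,f(z))$, which involves only $f_1,\dots,f_{l-1}$. Use the maximum norm, and choose $l_0$ with $\|(a^l-L)^{-1}\|\le1$ for $l\ge l_0$.

In the Taylor series of $H$, replace each coefficient by its norm and each coordinate of $X$ by one variable $x$. Call the resulting convergent series $\widehat H(z,x)$. Since $\widehat H$ and $\partial_x\widehat H$ vanish at $(0,0)$, the equation
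\[
g=\sum_{l<l_0}\|f_l\|z^l+\widehat H(z,g),\qquad g(0)=0,
\]
has a convergent solution $g=\sum_l g_lz^l$, by the implicit function theorem. By induction $\|f_l\|\le g_l$, so $f$ converges. If $f$ is meromorphic for $|z|<\epsilon$, the functional equation makes it meromorphic for $|z|<|a|\epsilon$. Iteration gives all of $\C$.
\end{proof}

The antipode satisfies $(S\otimes\id)\cR=\cR^{-1}$ and $S^2=\Ad(q^{-2\rho})$. Put $\tau(X)=(X^{-1})^{t_1}$, where $t_1$ is transposition in the first factor. The first identity gives $R_{W^*V}(z)=\tau(R_{WV}(z))$. Using it twice, together with the second identity, we obtain
\[
\Ad(q^{-2\rho}\otimes1)\,R_{WV}(q^{-2h^\vee}z)=\tau\big(\tau(R_{WV}(z))\big).
\]
The matrices $R_{WV}(0)$ and $R_{W^*V}(0)$ are invertible, each being $q^{-T}$ times a unipotent matrix. Hence Lemma \ref{poincare} applies to $R_{WV}$ with $a=q^{-2h^\vee}$.

Now $R_{WV}(z)$ is meromorphic on $\C$, and it is regular and invertible at $0$. So Lemma \ref{poincare} applies to $J_{WV}$ by \eqref{diff}, with $a=p^{-1}$ if $|p|<1$ and with $a=p$ if $|p|>1$. \qed

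\end{document}
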